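# Necessary and sufficient conditions for the Taylor expansion of trace functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be self-adjoint with compact resolvent. We determine exactly for which $f$ the functional $V\mapsto\operatorname{Tr}f(H+V)$ is $C^n$ on a ball of bounded self-adjoint perturbations, and exactly on which balls it equals its Taylor series. For compactly supported $f$ we prove Skripka's remainder estimate with the constant $8n^3\|f^{(n)}\|_\infty/n!$, assuming only that $f^{(n)}$ is bounded. For semibounded $H$ we prove a remainder estimate whose constant is best possible for every even $n$.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra on a separable Hilbert space $\mathcal H$, with a faithful normal semifinite trace $\tau$. Let $H$ be a self-adjoint operator affiliated with $\mathcal M$ and having $\tau$-compact resolvent. Equivalently, the measure $N_H(J)=\tau(E_H(J))$ is finite on bounded sets. For $V=V^*\in\mathcal M$ put
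$$S_f(V)=\tau(f(H+V)),\qquad a_k(f,V)=\frac1{k!}\frac{d^k}{dt^k}\Big|_{t=0}S_f(tV),$$
$$R_n(f,V)=S_f(V)-\sum_{k<n}a_k(f,V).$$

The *standard case* is $(\mathcal M,\tau)=(B(\mathcal H),\operatorname{Tr})$. There we fix an orthonormal eigenbasis of $H$, with eigenvalues $\mu_j$. Matrix entries and the word "diagonal" refer to this basis. The expansion studied in [1, 2] has coefficients
$$a_k(f,V)=\frac1k\sum_{i_1,\dots,i_k}(f')^{[k-1]}(\mu_{i_1},\dots,\mu_{i_k})\,V_{i_1i_2}\cdots V_{i_ki_1}.\tag{1}$$
Here $(f')^{[k-1]}$ is a divided difference. As in [2], the sum means the limit as $m\to\infty$ of the sums over $|\mu_{i_l}|\le m$.

### Previous results

Van Suijlekom [1] obtained the expansion under summability and commutator assumptions. Skripka [2, Theorems 3.2 and 3.4] removed them for $f\in C_c^{n+1}$ and proved
$$|R_n(f,V)|\le C_{H,f,n}\,\|V\|^n\sup_{0\le t\le1}N_{H+tV}(\operatorname{supp}f).\tag{2}$$
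Her constant is estimated through Sobolev norms of dyadic roots of $f$. The best later results known to me are the following.

* Skripka [3] proved $R_n=O(\|f^{(n)}\|_\infty\|V\|^n)$ for $f\in C_c^{n+1}((a,b))$ and general $\mathcal M$. Chattopadhyay, Pradhan and Skripka [4, §2] improved the underlying bound to
$$|a_n(f,V)|\le\big((n+1)2^n+c_{2,n}\big)(b-a+1)^n\,d\,\big(1+N_H((a,b))\big)\|f^{(n)}\|_\infty\|V\|^n.$$
Here $d\ge N_H((a,b))$, and $c_{2,n}$ is the constant in the Potapov–Skripka–Sukochev theorem [5]. They also bound $R_n$ when $f^{(n)}$ is merely bounded, by a quantity that does not tend to zero with $V$ [4, Theorem 3.1].
* Van Nuland and van Suijlekom [6, §3] treat noncompact support when $(H-i)^{-1}$ lies in a Schatten class $\mathcal S^s$. They require the Fourier transforms of $(f(x)(x-i)^m)^{(k)}$ to be integrable for $m\le s$ and $k\le n$. If their $L^1$ norms are at most $C^{k+1}k!^\gamma$ for all $k$, the series converges for small $V$ when $\gamma=1$, and for all $V$ when $\gamma<1$.
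* Heinävaara [7] proved for matrices that $f^{(n)}\ge0$ implies $a_n\ge0$ when $n$ is even. This gives $|a_n|\le\|f^{(n)}\|_\infty\operatorname{Tr}V^n/n!$, which is of no use for noncompact $V$. Pradhan and Skripka [8] extended the positivity to relatively Schatten perturbations.

Unbounded $V$, and situations in which only the remainder is trace class, are treated under Schatten hypotheses in [9] and [4, §4]. We do not consider those problems.

### New results

**Theorem 1 (compact support).** *Let $n\ge1$, and let $f\in C_c^{n-1}(\mathbb R)$ with $f^{(n-1)}$ Lipschitz. Then for every $V=V^*\in\mathcal M$,*
$$|R_n(f,V)|\le\frac{8n^3}{n!}\,\|f^{(n)}\|_\infty\|V\|^n\sup_{0\le t\le1}N_{H+tV}(\operatorname{supp}f).$$

This is (2) with a constant independent of $H$ and of the size of the support. Scalar $H$ and $V$ show that it is optimal up to the factor $8n^3$. The proof uses neither [5] nor multiple operator integrals.

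For $0<r\le\infty$ let
$$\mathbb B_r=\{V=V^*\in\mathcal M:\|V\|<r\},\quad \Omega_r=\{z\in\mathbb C:\operatorname{dist}(z,\sigma(H))<r\},\quad U_r=\Omega_r\cap\mathbb R.$$
For continuous $g$ define
$$[g]_\rho=\int\max_{x\in\mathbb R,\,|x-\lambda|\le\rho}|g(x)|\,N_H(d\lambda),\qquad \langle g\rangle_\rho=\int\max_{z\in\mathbb C,\,|z-\lambda|\le\rho}|g(z)|\,N_H(d\lambda).$$
In the standard case these are sums over the eigenvalues. We say that $S_f(V)$ is defined if $f(H+V)\in L^1(\mathcal M,\tau)$.

**Theorem 2 (smoothness).** *Let $n\ge1$ and suppose that*
$$f\in C^n(U_r),\qquad [f^{(k)}]_\rho<\infty\quad\text{for all }0\le k\le n,\ \rho<r.\tag{3}$$
*Then $S_f$ is defined and Fréchet $C^n$ on $\mathbb B_r$. In particular $R_{n+1}(f,V)=o(\|V\|^n)$. If $\delta>0$ and $\|V\|+\delta<r$, then*
$$|R_n(f,V)|\le\frac{c_n}{n!}\|V\|^n\sum_{k=0}^n\delta^{k-n}[f^{(k)}]_{\|V\|+\delta},\tag{4}$$
*where $c_n$ depends only on $n$. In the standard case, (1) holds for $1\le k\le n$.*

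*Conversely, in the standard case, let $f:U_r\to\mathbb C$ be any function. If $S_f$ is defined and $C^n$ on $\mathbb B_r$, or merely on its diagonal part, then (3) holds.*

For example, if $\tau((1+|H|)^{-p})<\infty$, it suffices that $f\in C^n(\mathbb R)$ and $f^{(k)}=O(|x|^{-p})$ for $k\le n$. With $p=s$ this includes the class of [6].

**Theorem 3 (convergence).** *Suppose that*
$$f\text{ extends holomorphically to }\Omega_r,\qquad\langle f\rangle_\rho<\infty\quad\text{for all }\rho<r.\tag{5}$$
*Then for every $V\in\mathbb B_r$ the Taylor series $\sum_kT_k(V)$ of the operator $f(H+V)$ converges to it in trace norm, and*
$$|a_k(f,V)|\le\|T_k(V)\|_1\le(k+1)\,(\|V\|/\rho)^k\,\langle f\rangle_\rho\qquad(0<\rho<r).\tag{6}$$

*Conversely, in the standard case, suppose that $S_f$ is defined on $\mathbb B_r$, is $C^\infty$ near $0$, and equals $\sum_ka_k(f,V)$ at every diagonal $V\in\mathbb B_r$. Then (5) holds.*

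For example, in the standard case with $f(x)=e^{-x^2}$, the largest ball on which the expansion holds has radius exactly
$$\sup\{\rho:\operatorname{Tr}e^{-H^2+2\rho|H|}<\infty\},$$
whenever this number is positive. For $f(x)=(1+x^2)^{-p/2}$, with $p>0$ and $\operatorname{Tr}f(H)<\infty$, the radius is $\operatorname{dist}(i,\sigma(H))$.

**Theorem 4 (sharp constant).** *In the standard case, let $H$ be bounded below, let $n\ge2$, and let $f\in C^n(\mathbb R)$ satisfy (3). Then for $V\in\mathbb B_r$,*
$$|R_n(f,V)|\le\frac{2}{n!}\|V\|^n\sum_j\ \sup_{x\ge\mu_j-\|V\|}|f^{(n)}(x)|.$$
*For every even $n$ the constant $2$ is best possible.*

I do not know whether $8n^3$ in Theorem 1 can be replaced by an absolute constant.

## 2. A counting lemma

The following is a form of Weyl's inequality.

**Lemma 5.** *Let $V=V^*\in\mathcal M$ with $\|V\|\le s$. Then $N_{H+V}(O)\le N_H(O+[-s,s])$ for every open $O\subset\mathbb R$. For continuous $g$ and $\delta\ge0$, the quantity $[g]_\delta$ computed for $H+V$ is at most $[g]_{\delta+s}$ computed for $H$. In particular, $H+V$ has $\tau$-compact resolvent and $\|g(H+V)\|_1\le[g]_s$.*

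*Proof.* Let $p=E_{H+V}([c-d,c+d])$ and $q=E_H(\{|x-c|>d+s\})$. A unit vector $\psi$ in both ranges would satisfy both $\|(H-c)\psi\|\le d+s$ and $\|(H-c)\psi\|>d+s$. Hence $p\wedge q=0$, so $\tau(p)\le\tau(1-q)$. This proves the first inequality for compact intervals, and by exhaustion for all intervals.

For open $O$, let $I_l$ be the components of $O+[-s,s]$. The intervals $\{x:[x-s,x+s]\subset I_l\}$ cover $O$, so $N_{H+V}(O)\le\sum_lN_H(I_l)$.

Finally, apply this to $O=\{\lambda:\max_{|x-\lambda|\le\delta}|g(x)|>u\}$ and integrate over $u>0$. ∎

## 3. The basic estimate

Write $S_f^{(n)}(W)[V]=\frac{d^n}{dt^n}\big|_{t=0}S_f(W+tV)$, and $z=x+iy$.

**Proposition 6.** *For $f\in C_c^\infty(\mathbb R)$, the functional $S_f$ is Fréchet $C^\infty$, and for $n\ge1$,*
$$|S_f^{(n)}(W)[V]|\le8n^3\|f^{(n)}\|_\infty\|V\|^nN_{H+W}(\operatorname{supp}f).$$

*Proof.* By Lemma 5 we may assume $W=0$. It suffices to treat $f\in C_c^\infty(I)$, where $I=(\alpha,\beta)$ is bounded, and to prove the bound with $N:=N_H(I)$ in place of $N_H(\operatorname{supp}f)$. Indeed, we can then sum over the components of a bounded open neighbourhood of the support, and shrink that neighbourhood.

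**Step 1: a formula for the derivative.** Put $P=E_H(I)$, $Q=1-P$, $G_0=(z-H)^{-1}$ and $G=(z-H-V)^{-1}$. Let $G_Q$ be the resolvent of $Q(H+V)Q$ on $Q\mathcal H$, extended by zero. From $G=(1+GV)G_0$ and $G_Q=G_0Q(1+VG_Q)$ we get
$$G-G_Q=(1+GV)\,G_0P\,(1+VG_Q).$$
Thus, for bounded $z$ and $V$, the trace norm of $G-G_Q$ and of each of its $V$-derivatives is bounded by a constant times a power of $1/|y|$.

Choose an extension $\tilde f\in C_c^\infty(\mathbb C)$ of $f$ with $\bar\partial\tilde f=O(|y|^M)$ for every $M$. The Helffer–Sjöstrand formula [10, Ch. 8] states that $f(X)=-\frac1\pi\iint\bar\partial\tilde f\,(z-X)^{-1}dx\,dy$ for self-adjoint $X$. For small $V$, the compression of $H+V$ to $Q\mathcal H$ has no spectrum in $\operatorname{supp}f$. Hence
$$S_f(V)=-\frac1\pi\iint\bar\partial\tilde f\;\tau(G-G_Q)\,dx\,dy,$$
and $S_f$ is $C^\infty$ near $0$.

The term of degree $n$ in $G-G_Q$ is $G_0(VG_0)^n-G_0Q(VG_0Q)^n$. After substituting $G_0=G_0P+G_0Q$, every surviving word contains $P$, so cyclicity of the trace applies. The trace of this term is therefore $-\Phi'(z)/n$, where
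$$\Phi(z)=\tau\big((VG_0)^n-(VG_0Q)^n\big),\qquad|\Phi(z)|\le nN\|V\|^n|y|^{-n}.$$
Consequently
$$a_n(f,V)=\frac1{\pi n}\iint\bar\partial\tilde f\;\Phi'\,dx\,dy=-\frac1{\pi n}\iint\bar\partial(\partial_x\tilde f)\,\Phi\,dx\,dy.\tag{7}$$
For $n=1$ this is $\tau(f'(H)V)$, and the bound follows. From now on let $n\ge2$ and, by homogeneity, $\|V\|\le1$.

Put $h(y)=\int f(x)\Phi'(x+iy)\,dx$. Since $\Phi$ is holomorphic off $\mathbb R$ and is $O(|y|^{-n})$, it has distributional boundary values from both sides [11, Theorem 3.1.11]. Integration by parts in $x$ shows that $h$ and all its derivatives are $O(|y|^{-n})$ and have one-sided limits at $0$. Stokes' theorem in (7), followed by integration by parts in $y$, gives
$$2\pi in\,a_n=h(0+)-h(0-)=\frac{(-1)^{n-1}}{(n-2)!}\int_{\mathbb R\setminus\{0\}}y^{n-2}h^{(n-1)}(y)\,dy.$$
Since $h^{(n-1)}(y)=i^{n-1}(-1)^n\int f^{(n)}(x)\Phi(x+iy)\,dx$, we obtain
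$$n!\,a_n=\frac{n-1}{2\pi}\lim_{\varepsilon\downarrow0}\int_If^{(n)}(x)k_\varepsilon(x)\,dx,\qquad k_\varepsilon(x)=\int_{|y|>\varepsilon}(iy)^n\Phi(x+iy)\frac{dy}{y^2}.\tag{8}$$
It remains to bound $\int_I|k_\varepsilon|$ uniformly in $\varepsilon$.

**Step 2: splitting the spectrum at $x$.** Discard the countably many $x\in I$ that are atoms of $N_H$. Write the contraction $iyG_0$ as $A+B+C+D$, where the summands are its parts on the spectral intervals
$$(-\infty,\alpha],\qquad(\alpha,x),\qquad(x,\beta),\qquad[\beta,\infty),$$
in this order. The operators $B$ and $C$ lie in $L^1$. Put $p(X)=(VX)^n$ and
$$\Delta(X,Y;Z)=\tau\big(p(X+Y+Z)-p(X+Z)-p(Y+Z)+p(Z)\big),$$
$$L_-=\tau\big(p(A+B)-p(A)\big),\qquad L_+=\tau\big(p(C+D)-p(D)\big).$$
We have $(iy)^n\Phi=\tau\big(p(A+B+C+D)-p(A+D)\big)$. Cancelling terms verifies that
$$\begin{aligned}(iy)^n\Phi={}&\Delta(B,D;A+C)+\Delta(C,A;D)+\Delta(C,A;B)-\Delta(C,A;0)\\&+\Delta(B,C;0)+L_-+L_+.\end{aligned}\tag{9}$$

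The $\Delta$ terms involve spectrum on both sides of $x$, and we estimate them in absolute value. For this we use the following consequence of Cauchy–Schwarz, valid for $\lambda<\mu$:
$$\int_\lambda^\mu\!\int_{\mathbb R}\frac{dy\,dx}{|z-\lambda||z-\mu|}\le\int_\lambda^\mu\frac{\pi\,dx}{\sqrt{(x-\lambda)(\mu-x)}}=\pi^2.\tag{10}$$

**Step 3: the first four terms.** In each of them, $sX+tY+Z$ is a contraction for $s,t\in[0,1]$. Integrating $\partial_s\partial_t\,p(sX+tY+Z)$ over the unit square gives
$$|\Delta(X,Y;Z)|\le n(n-1)\|X\|_1\|Y\|.$$
Moreover,
$$\frac{\|B\|_1\|D\|}{y^2}\le\int_{(\alpha,x)}\frac{N_H(d\lambda)}{|z-\lambda||z-\beta|},\qquad\frac{\|C\|_1\|A\|}{y^2}\le\int_{(x,\beta)}\frac{N_H(d\lambda)}{|z-\alpha||z-\lambda|}.$$
By (10), the four terms together contribute at most $4\pi^2n(n-1)N$ to $\int_I|k_\varepsilon|$.

**Step 4: the term $\Delta(B,C;0)$.** Write $B+C=u|B+C|$, where $u$ is a unitary function of $H$, and set
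$$X=|B+C|^{1/2}\,V\,|B+C|^{1/2}u.$$
Let $X_0$ and $X_1$ be the diagonal and off-diagonal parts of this contraction with respect to $P=E_H((\alpha,x))+E_H((x,\beta))$. By cyclicity, $\Delta(B,C;0)=\tau(X^n)-\tau(X_0^n)$.

For $0\le s\le1$ the operator $X_0+sX_1=(1-s)X_0+sX$ is a contraction. The derivative of $\tau((X_0+sX_1)^n)$ at $s=0$ is $n\tau(X_0^{n-1}X_1)=0$. Taylor's formula and Hölder's inequality give
$$|\Delta(B,C;0)|\le\tbinom n2\|X_1\|_2^2=n(n-1)\,\tau(|B|V|C|V).$$

Let $m$ be the positive measure on $I^2$ with $m(J\times J')=\|E_H(J)VE_H(J')\|_2^2$. It is the joint spectral measure of left and right multiplication by $HP$ on $L^2(\mathcal M,\tau)$, at the vector $PVP$. It is symmetric and has mass at most $N$, so $m(\{\lambda<\mu\})\le N/2$. Also
$$\frac{\tau(|B|V|C|V)}{y^2}=\iint_{\lambda<x<\mu}\frac{m(d\lambda,d\mu)}{|z-\lambda||z-\mu|}.$$
By (10), this term contributes at most $\frac12\pi^2n(n-1)N$.

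**Step 5: the terms $L_\pm$.** Here we use cancellation in $y$. With $s=1/y$,
$$iyG_0=(1+is(H-x))^{-1},\qquad\int_{|y|>\varepsilon}L_-\frac{dy}{y^2}=\int_{-1/\varepsilon}^{1/\varepsilon}L_-\,ds.$$
For $\lambda<x$ and $\operatorname{Im}s\ge0$ we have $|1+is(\lambda-x)|^2\ge1+|s|^2(x-\lambda)^2$. Hence $L_-$ extends to a bounded holomorphic function of $s$ in the upper half-plane, continuous up to $\mathbb R\setminus\{0\}$. We may therefore integrate over the upper semicircle $|s|=1/\varepsilon$ instead.

On this semicircle, $A+tB$ is a contraction for $0\le t\le1$, and $\|A\|\le(1+\varepsilon^{-2}(x-\lambda)^2)^{-1/2}$ for every $\lambda\in(\alpha,x)$. Taylor's formula in $t$ gives
$$|L_-|\le n\|B\|_1\|A\|+\tbinom n2\|B\|_2^2\le\frac{n(n+1)}2\int_{(\alpha,x)}\frac{N_H(d\lambda)}{1+\varepsilon^{-2}(x-\lambda)^2}.$$
Multiply by the length $\pi/\varepsilon$ and integrate in $x$. The contribution of $L_-$ is at most $\frac14\pi^2n(n+1)N$. The same holds for $L_+$, using the lower half-plane.

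Adding the contributions in (8), we find
$$|n!\,a_n|\le\frac\pi2\,n(n-1)(5n-4)\,N\|f^{(n)}\|_\infty\le8n^3N\|f^{(n)}\|_\infty.\qquad∎$$

## 4. Proofs of Theorems 2 and 1

**Sufficiency in Theorem 2.** Fix $\theta\in C_c^\infty((-1,1))$ with $\sum_{l\in\mathbb Z}\theta(x-l)=1$. The function $\theta_l(x)=\theta(2x/\delta-l)$ is supported in an open interval $J_l$ of length $\delta$, and every point lies in at most two of these intervals. By Lemma 5,
$$\sum_lN_{H+W}(J_l)\sup_{J_l}|g|\le2[g]_{\|W\|+\delta}.$$
For $f\in C_c^\infty$, apply Proposition 6 to each $f\theta_l$ and use the Leibniz rule. This gives
$$|S_f^{(n)}(W)[V]|\le c_n\|V\|^n\sum_{k=0}^n\delta^{k-n}[f^{(k)}]_{\|W\|+\delta},\tag{11}$$
with $c_n=16n^3\max_{k\le n}\binom nk2^k\|\theta^{(k)}\|_\infty$.

Now let $f$ satisfy (3), and fix $\rho<r$. Changing $f$ outside a neighbourhood of the closed set $\sigma(H)+[-\rho,\rho]$, we may assume $f\in C^n(\mathbb R)$. This does not affect $S_f$ on $\mathbb B_\rho$.

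Fix $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ near $[-1,1]$. By dominated convergence, $f\,\eta(\cdot/m)\to f$ in the seminorm $g\mapsto\sum_{k\le n}[g^{(k)}]_\rho$. Mollifying, we obtain $f_i\in C_c^\infty$ converging to $f$ in this seminorm.

By Lemma 5, $S_f$ is defined on $\mathbb B_\rho$ and $S_{f_i}\to S_f$ uniformly there. By (11) for the orders $1,\dots,n$ and polarization, the Fréchet derivatives of $S_{f_i}$ up to order $n$ are uniformly Cauchy on each $\mathbb B_{\rho-\delta}$. Since $\rho<r$ was arbitrary, $S_f$ is $C^n$ on $\mathbb B_r$, and (11) holds for $f$ whenever $\|W\|+\delta<r$. Taylor's formula
$$R_n(f,V)=\frac1{(n-1)!}\int_0^1(1-t)^{n-1}S_f^{(n)}(tV)[V]\,dt\tag{12}$$
gives (4).

**Formula (1).** Let $V_m=E_H([-m,m])\,V\,E_H([-m,m])$, and first let $f\in C_c^\infty$. Using (7) with $I\supset[-m,m]$, we have
$$\Phi(z)=\sum_{|\mu_{i_l}|\le m}V_{i_1i_2}\cdots V_{i_ki_1}\prod_l(z-\mu_{i_l})^{-1}$$
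for the perturbation $V_m$. The product is the divided difference of $\lambda\mapsto(z-\lambda)^{-1}$. Hence $a_k(f,V_m)$ is the $m$-th partial sum in (1).

Next fix $I$. Since $V_m\to V$ strongly and each word in $\Phi$ contains the finite-rank projection $P$, dominated convergence in (7) gives $a_k(f,V_m)\to a_k(f,V)$.

Both facts pass to any $f$ satisfying (3). Indeed, $a_k(f_i,X)\to a_k(f,X)$ uniformly for $\|X\|\le\|V\|$, and each partial sum is a finite linear combination of values $f^{(l)}(\mu_j)$ with $l\le k$.

**Necessity in Theorem 2.** Varying only the $j$-th diagonal entry of $V$ shows that $t\mapsto f(\mu_j+t)$ is $C^n$ on $(-r,r)$. So $f\in C^n(U_r)$.

Fix $k\le n$ and $\rho<r$. Choose $v_j\in[-\rho,\rho]$ maximizing $|f^{(k)}(\mu_j+v_j)|$, and put $W=\operatorname{diag}(v_j)\in\mathbb B_r$. If $k=0$, then $[f]_\rho=\|f(H+W)\|_1<\infty$.

If $k\ge1$, the $k$-th derivative of $S_f$ at $W$ is a bounded multilinear form. On finitely supported real diagonal directions $w^1,\dots,w^k$ it equals
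$$\sum_jf^{(k)}(\mu_j+v_j)\,w_j^1\cdots w_j^k.$$
Choosing signs, separately for the real and imaginary parts, shows that $[f^{(k)}]_\rho$ is at most twice the norm of this form. ∎

**Proof of Theorem 1.** Mollification gives smooth $f_\varepsilon\to f$ in $C^{n-1}$, with $\|f_\varepsilon^{(n)}\|_\infty\le\|f^{(n)}\|_\infty$ and support in $F_\varepsilon=\operatorname{supp}f+[-\varepsilon,\varepsilon]$. By Lemma 5 and (11) for orders below $n$, we have $R_n(f_\varepsilon,V)\to R_n(f,V)$. By Proposition 6 and (12),
$$|R_n(f_\varepsilon,V)|\le\frac{8n^3}{(n-1)!}\|f^{(n)}\|_\infty\|V\|^n\int_0^1(1-t)^{n-1}N_{H+tV}(F_\varepsilon)\,dt.$$
The function $t\mapsto N_{H+tV}(F_\varepsilon)$ is measurable, being a decreasing limit of functions $S_g(tV)$ with $g\in C_c^\infty$. It is bounded by Lemma 5, and it decreases to $N_{H+tV}(\operatorname{supp}f)$ as $\varepsilon\downarrow0$. Dominated convergence finishes the proof. ∎

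## 5. Proof of Theorem 3

**Sufficiency.** We prove an operator version of the mean value property.

Let $\|V\|<\rho'<\rho<r$. Choose a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,\rho'^2]$ and $\chi=1$ on $[\rho^2,\infty)$. Put
$$\kappa(\zeta)=\frac{\chi(|\zeta|^2)}\zeta,\qquad\varphi(\zeta)=\frac1\pi\bar\partial\kappa(\zeta)=\frac1\pi\chi'(|\zeta|^2).$$
Then $|\kappa|\le1/\rho'$, and $\varphi$ is a probability density on the disc $|\zeta|\le\rho$. All derivatives of $\kappa$ are bounded, so $K(z)=\kappa(z-H)$ is smooth in operator norm. We claim that
$$f(H+V)=\iint f(z)\,(1-KV)^{-1}\varphi(z-H)\,(1-VK)^{-1}\,dx\,dy.\tag{13}$$
Call the right side $T$. It converges in $L^1$, because
$$\iint|f(z)|\,\|\varphi(z-H)\|_1\,dx\,dy\le\langle f\rangle_\rho.\tag{14}$$

Set $H_V=H+V$ and $\Gamma=K(1-VK)^{-1}$. Direct computation gives
$$\bar\partial\Gamma=\pi(1-KV)^{-1}\varphi(z-H)(1-VK)^{-1},\qquad(z-H_V)\Gamma=1-Y,$$
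where $Y=(1-\chi(|z-H|^2))(1-VK)^{-1}$. The function $Y$ vanishes outside $\Omega_\rho$, and $\iint|f|\,\|Y\|_1\,dx\,dy<\infty$ as in (14).

Choose a smooth $\psi$ equal to $1$ near $\overline{\Omega_\rho}$ and supported in $\Omega_{\rho''}$ for some $\rho''\in(\rho,r)$. With $\eta$ as in §4, put $\psi_m(z)=\psi(z)\eta(x/m)$, so that $\psi_m\in C_c^\infty(\Omega_r)$.

Let $e=E_{H_V}([-L,L])$ and $m>L$. Then $\psi_m=1$ near $\sigma(H_V)\cap[-L,L]$. So on the support of $\bar\partial\psi_m$ we have $e\Gamma=e(z-H_V)^{-1}(1-Y)$, where $e(z-H_V)^{-1}$ denotes the resolvent on $e\mathcal H$. Integration by parts and the Cauchy–Pompeiu formula give
$$\begin{aligned}\frac1\pi\iint\psi_mf\,e\,\bar\partial\Gamma&=-\frac1\pi\iint f\,\bar\partial\psi_m\,e\Gamma\\&=ef(H_V)+\frac1\pi\iint f\,\bar\partial\psi_m\,e(z-H_V)^{-1}Y.\end{aligned}$$
On $\Omega_\rho$, the function $\bar\partial\psi_m$ is $O(1/m)$ and is supported in $|x|\ge m$, where $\|e(z-H_V)^{-1}\|\le1/(m-L)$. So the last integral tends to $0$ in $L^1$ as $m\to\infty$. Hence $eT=ef(H_V)$. Letting $L\to\infty$ shows that $f(H_V)\in L^1$ and proves (13).

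Expanding the two inverses in (13) gives $f(H+V)=\sum_kT_k(V)$, where
$$T_k(V)=\sum_{l=0}^k\iint f(z)\,(KV)^l\varphi(z-H)(VK)^{k-l}\,dx\,dy.$$
By (14), $\|T_k(V)\|_1\le(k+1)(\|V\|/\rho')^k\langle f\rangle_\rho$. Since $T_k(V)$ is the coefficient of $t^k$ in $f(H+tV)$, it does not depend on the choices made. Letting $\rho'\uparrow\rho$ and using homogeneity gives (6).

**Necessity.** Put $b_{jk}=f^{(k)}(\mu_j)/k!$. Theorem 2, applied on a small ball, shows that $\sum_j|b_{jk}|<\infty$ for each $k$. It also shows, through (1), that for the diagonal projection $e_J$ onto any index set $J$,
$$a_k(f,te_J)=t^k\sum_{j\in J}b_{jk}\qquad(k\ge1).$$
Fix $\rho<r$. The Taylor series converges at $\rho e_J$, so $\sup_k\big|\rho^k\sum_{j\in J}b_{jk}\big|<\infty$ for every $J$.

Nikodym's theorem [12, IV.9.8] states that a family of complex measures on a $\sigma$-algebra which is bounded on each set is bounded in total variation. Therefore $\sup_k\rho^k\sum_j|b_{jk}|<\infty$. As $\rho<r$ is arbitrary,
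$$\sum_j\sum_k|b_{jk}|\rho^k<\infty\qquad\text{for all }\rho<r.\tag{15}$$

Taking $J=\{j\}$ gives $f(\mu_j+t)=\sum_kb_{jk}t^k$ for $-r<t<r$. These series extend $f$ to the discs $|z-\mu_j|<r$. If two such discs meet, their intersection is connected and contains a real interval, so the extensions agree. Thus $f$ extends holomorphically to $\Omega_r$, and (15) gives $\langle f\rangle_\rho<\infty$. ∎

## 6. Proof of Theorem 4

It suffices to prove
$$|n!\,a_n(f,V)|\le2\|V\|^n\sum_jg(\mu_j),\qquad g(x)=\sup_{y\ge x}|f^{(n)}(y)|.\tag{16}$$
Indeed, by Lemma 5 we may apply (16) to $H+tV$. By the min–max principle, the increasingly ordered eigenvalues of $H+tV$ differ from those of $H$ by at most $\|V\|$. The theorem then follows from (12).

By (1) we may assume that $H$ and $V$ are $d\times d$ matrices. We may also assume $\mu_1<\dots<\mu_d$: moving eigenvalues slightly upwards changes the left side of (16) continuously and does not increase the right side. Normalize $\|V\|\le1$.

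We represent the derivative by a measure and bound the distribution function of its total variation. The positivity in (19) below recovers that of Stahl [13] and Heinävaara [7], whose density is also expressed through the roots of a pencil. Herglotz representations are used for the positivity problem in [14]. The new point is the bound by the number of eigenvalues.

**Step 1: the measure.** Let $\lambda_j(t)$ be the eigenvalue of $H+tV$ near $\mu_j$. It is holomorphic near $t=0$, is real for real $t$, and satisfies $\lambda_j'(0)=V_{jj}$. Writing $[t^k]$ for a Taylor coefficient, define
$$m_k(x)=\sum_{\mu_j<x}[t^k](\lambda_j(t)-x)^k,\qquad\nu_k=dm_k\qquad(k\ge1).$$
The function $m_k$ vanishes below $\mu_1$ and equals $\operatorname{Tr}V^k$ above $\mu_d$. It is a polynomial between consecutive eigenvalues and jumps by $V_{jj}^k$ at $\mu_j$.

For $f\in C_c^\infty$, the Taylor polynomial of degree $k$ of $f$ at $\mu_j$ is
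$$y\mapsto-\frac1{k!}\int_{\mu_j}^\infty f^{(k+1)}(x)(y-x)^k\,dx.$$
Substituting $y=\lambda_j(t)$ and summing over $j$ gives
$$k!\,a_k(f,V)=-\int f^{(k+1)}m_k\,dx=\int f^{(k)}\,d\nu_k.\tag{17}$$
The equality of the outer terms extends to $f\in C^k$ by approximation.

**Step 2: two holomorphic functions.** Fix a real $x\notin\sigma(H)$ and let $N=\#\{j:\mu_j<x\}$. For $\operatorname{Im}w>0$, let $\zeta$ be an eigenvalue of $(x-H)^{-1}(w-V)$, with unit eigenvector $\psi$. Then
$$w-\langle V\psi,\psi\rangle=\zeta\,\langle(x-H)\psi,\psi\rangle.$$
So $\zeta$ is not real, and
$$\operatorname{Im}\zeta>0\quad\Longrightarrow\quad\arg\zeta=\arg(w-v)\ \text{ for some }v\in[-1,1].\tag{18}$$
Since no eigenvalue crosses the real axis, the functions
$$\Theta(w)=\sum_{\operatorname{Im}\zeta>0}(\log\zeta-\log w),\qquad Z(w)=\sum_{\operatorname{Im}\zeta>0}\zeta$$
are holomorphic in the upper half-plane. Eigenvalues are counted with algebraic multiplicity, and logarithms are principal.

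The number $\zeta=-1/t$ is such an eigenvalue exactly when $x+tw\in\sigma(H+tV)$. For large $w$, let $t_j$ be the small solution of $t=w^{-1}(\lambda_j(t)-x)$. The numbers $-1/t_j\sim w/(x-\mu_j)$ are distinct, so they are all $d$ eigenvalues. Those in the upper half-plane correspond to $\mu_j<x$; this is clear for imaginary $w$ and persists by continuity. Hence each of the two sums has $N$ terms for every $w$.

If $t=u\phi(t)$ with $\phi(0)\ne0$, Lagrange inversion gives, for $k\ge1$,
$$[u^k]\log(t/u)=\tfrac1k[t^k]\phi^k,\qquad[u^k](-1/t)=\tfrac1k[t^{k+1}]\phi^k.$$
Take $u=1/w$ and $\phi=\lambda_j-x$. For large $w$ we obtain, with real constants $\gamma,\gamma_0,\gamma_1$,
$$\Theta(w)=\gamma-\sum_{k\ge1}\frac{m_k(x)}kw^{-k},\qquad Z(w)=\gamma_1w+\gamma_0-\sum_{k\ge2}\frac{m_k'(x)}{k(k-1)}w^{1-k}.$$

Clearly $|\operatorname{Im}\Theta|\le\pi N$ and $\operatorname{Im}Z\ge0$. The eigenvalues $\zeta$ stay bounded for bounded $w$. So by (18), both imaginary parts tend to $0$ as $w$ approaches any point of $\mathbb R\setminus[-1,1]$. The Poisson and Herglotz representations therefore give
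$$\Theta(w)=\gamma+\int_{-1}^1\frac{\xi_x(a)\,da}{a-w},\qquad Z(w)=\gamma_1w+\gamma_0+\int_{[-1,1]}\frac{\omega_x(da)}{a-w},$$
with a real function $|\xi_x|\le N$ and a positive measure $\omega_x$. Comparing coefficients,
$$m_k(x)=\int ka^{k-1}\xi_x(a)\,da,\qquad m_k'(x)=\int k(k-1)a^{k-2}\,\omega_x(da)\qquad(k\ge2).\tag{19}$$

**Step 3: the estimate.** Given $\varepsilon>0$, choose a real polynomial $q(a)=\sum_{k\ge2}q_ka^k$ with
$$0\le q''(a)-n(n-1)|a|^{n-2}\le\varepsilon\quad\text{on }[-1,1].$$
Then $|a|^n\le q(a)\le|a|^n+\varepsilon/2$ on $[-1,1]$. The measure $\sum_kq_k\nu_k$ has atoms $q(V_{jj})$ and, by (19), density $\int q''\,d\omega_x$. So it dominates $|\nu_n|$. The first identity in (19) now gives
$$|\nu_n|((-\infty,x))\le\int_{-1}^1q'\xi_x\,da\le N\big(q(1)+q(-1)\big)\le(2+\varepsilon)N.$$
Hence
$$|\nu_n|((-\infty,x))\le2N_H((-\infty,x)).$$
By limits from the left, this also holds for $x\in\sigma(H)$ and $x=\infty$. Every nonempty set $\{g>u\}$ has the form $(-\infty,x)$. Integrating over $u>0$ gives $\int g\,d|\nu_n|\le2\sum_jg(\mu_j)$, and (17) yields (16).

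**Sharpness.** Let $n$ be even, and take
$$H=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then $\nu_n$ has no atoms, is supported in $[0,1]$, and has mass $\operatorname{Tr}V^n=2$. Let $f$ vanish on $[1,\infty)$, with $f^{(n)}(x)=\min\{1,(1-x)_+/\varepsilon\}$. Then $\sum_jg(\mu_j)=1$, while $n!\,a_n\to2$ as $\varepsilon\downarrow0$.

Since $R_n(f,tV)/t^n\to a_n(f,V)$ as $t\to0$, the constant in Theorem 4 cannot be lowered. Adding the direct summand $\operatorname{diag}(2,3,\dots)$ to $H$, and $0$ to $V$, gives an infinite-dimensional example. ∎
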